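\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\title{The limit problem for least dilatations\\ with a fixed number of punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\delta_{g,n}$ be the least dilatation of a pseudo-Anosov homeomorphism of the surface of genus $g$ with $n$ punctures. For fixed $n$, it has been asked whether $g\log\delta_{g,n}$ converges, and to what. We prove that, for the homeomorphisms that fix at most a line in the homology of the closed surface, the corresponding sequence diverges for every $n$ in an infinite arithmetic progression. With no restriction on the homeomorphisms, we prove that $\liminf_g g\log\delta_{g,n}$ is strictly larger for all large $n$ than for $n=0$. The divergence comes from a congruence obstruction on fibered $3$--manifolds, and the proof does not require knowing any minimizer.
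\end{abstract}

\section{Introduction}

Let $S_{g,n}$ be the oriented surface of genus $g$ with $n$ punctures. Homeomorphisms preserve orientation and may permute the punctures. For a pseudo-Anosov homeomorphism $f$ of $S_{g,n}$, write $\lambda(f)$ for the dilatation. Write $\kappa(f)$ for the dimension of the subspace of $H_1(S_{g,0};\R)$ fixed by $f$ once the punctures are filled in. We consider
\[
\delta_{g,n}=\min_f\lambda(f)
\qquad\text{and}\qquad
\delta'_{g,n}=\inf\{\lambda(f)\mid \kappa(f)\le 1\}.
\]
Our main result is that the size of $\delta'_{g,n}$ depends on the arithmetic of $g$, already to leading order.

\begin{theorem}\label{T:main}
There is an infinite arithmetic progression $\mathcal N$ of positive integers such that, for every $n\in\mathcal N$, the sequence $g\log\delta'_{g,n}$ has no limit as $g\to\infty$. More precisely, there is an arithmetic progression $\mathcal G_n$ with
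\[
\liminf_{g\to\infty}\, g\log\delta'_{g,n}\ <\ \liminf_{g\to\infty,\ g\in\mathcal G_n} g\log\delta'_{g,n}.
\]
\end{theorem}

We first describe the problem behind this theorem and what we can prove about $\delta_{g,n}$ itself.

\subsection{The limit problem}

Penner \cite{Pe} showed that $g\log\delta_{g,0}$ lies between two positive constants, and McMullen \cite{Mc} asked whether it converges. Examples of Hironaka \cite{Hi}, Aaber--Dunfield \cite{AD} and Kin--Takasawa \cite{KT} give
\[
\limsup_{g\to\infty}\ (\delta_{g,0})^g\le \frac{3+\sqrt5}{2},
\]
and the \emph{golden ratio conjecture} says that this number is the limit. Hironaka--Tsang \cite{HT} and Tsang \cite{Tsa} proved matching lower bounds for homeomorphisms whose singularities all lie at punctures.

Yazdi \cite{Ya} extended Penner's theorem to each fixed $n$; see \cite{Ts,Va} for other lines in the $(g,n)$--plane. Tsang and Zeng \cite[\S8]{TZ} ask whether the normalized least dilatation converges along such lines, and to what value. Theorem~\ref{T:main} gives a negative answer for fixed $n$ within the class $\kappa\le1$. This class contains the examples above, which have $\kappa=0$. Our second theorem concerns the value, and it applies to all homeomorphisms.

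\begin{theorem}\label{T:gap}
There is an $\epsilon>0$ such that, for all sufficiently large $n$,
\[
\liminf_{g\to\infty}\, g\log\delta_{g,n}\ \ge\ \epsilon+\liminf_{g\to\infty}\, g\log\delta_{g,0}.
\]
\end{theorem}

Thus a bounded number of punctures changes the leading constant. In particular, the golden ratio formula cannot hold for every fixed $n$.

\subsection{Minimizers}

Suppose $n\in\mathcal N$ and $g\log\delta_{g,n}$ converges. Since $\delta_{g,n}\le\delta'_{g,n}$, Theorem~\ref{T:main} forces $\delta_{g,n}<\delta'_{g,n}$ for all large $g\in\mathcal G_n$. This proves the following.

\begin{corollary}\label{C:minimizers}
Let $n\in\mathcal N$. Either $g\log\delta_{g,n}$ has no limit, or else, for all large $g\in\mathcal G_n$, every pseudo-Anosov homeomorphism of $S_{g,n}$ of least dilatation has $\kappa\ge2$.
\end{corollary}

We have not excluded the second alternative, so we fall short of a complete answer for $\delta_{g,n}$. Agol, Leininger and Margalit \cite{ALM} showed that, on closed surfaces, the least possible value of $g\log\lambda(f)$ grows linearly with $\kappa(f)$, but their constant is too small for our purpose. The restriction $\kappa\le1$ is needed in Proposition~\ref{P:minimal}, where it rules out manifolds with two cusps and first Betti number at least $4$.

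\begin{question}
Can such a manifold have a fibered face whose least normalized entropy is at most that of the magic manifold?
\end{question}

Our argument does not produce an explicit element of $\mathcal N$, and it does not decide convergence for $n=0$.

\subsection{Dehn filling}

The examples of \cite{Hi,AD,KT} are obtained by capping off fibers of two-cusped manifolds, and their description involves the residues of the genus modulo $3$ and $5$. Kin, Kojima and Takasawa \cite{KKT} studied all fillings of one cusp of the magic manifold, and computed how filling changes the normalized entropy. Aaber and Dunfield \cite{AD} used limits of Dehn fillings to study surface bundles of least volume. We develop these ideas for manifolds that are not known explicitly. The finiteness theorem of Farb, Leininger and Margalit \cite{FLM} supplies the compactness that this requires.

\subsection{Outline of the proof}

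\emph{Step 1:} Sequences of homeomorphisms with small dilatation are organized into \emph{families}, which are fibered cones of partially filled manifolds [Section~\ref{S:families}]. Each family has a least normalized entropy. A $2$--dimensional family accounts for only finitely many values of $n$.

\smallskip
\emph{Step 2:} Filling one more cusp along a suitable long slope strictly lowers the least normalized entropy [Proposition~\ref{P:filling}]. This gives Theorem~\ref{T:gap}. It also shows that, when $\kappa\le1$, large values of $n$ are governed by finitely many $3$--dimensional families [Proposition~\ref{P:minimal}].

\smallskip
\emph{Step 3:} We estimate the gain from filling one of these families along a slope that leaves room for $n$ punctures [Section~\ref{S:three}]. It follows that the optimal sequences fall into a number of types that is bounded independently of $n$ [Proposition~\ref{P:types}].

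\smallskip
\emph{Step 4:} If a large prime divides the length of an orbit of punctures, then the genera of a given type omit a residue class modulo that prime [Lemma~\ref{L:congruence}]. We choose $n$ so that there are enough primes to exclude all types at once.

\section{Fibered cones}\label{S:cones}

By a \emph{cone} we mean a pair $(M,C)$ as follows. The manifold $M$ is compact and oriented, with nonempty boundary consisting of tori and with hyperbolic interior. The set $C\subset H^1(M;\R)$ is the open cone over a fibered face whose monodromies have no interior singularities. We treat boundary components of fibers as punctures. We use the following standard facts.

\begin{enumerate}
\item On $C$ the Thurston norm agrees with a linear function $x$ that is integral on $H^1(M;\Z)$. A primitive integral class $\alpha\in C$ is dual to a connected fiber of Euler characteristic $-x(\alpha)$, with pseudo-Anosov monodromy $f_\alpha$. A given $M$ has finitely many fibered faces \cite{Th}.

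\item The function $\log\lambda(f_\alpha)$ extends to a real analytic function $h$ on $C$, homogeneous of degree $-1$. On the face $\{x=1\}$, the function $1/h$ is strictly concave and tends to $0$ at the boundary \cite{Fr2,Ma,Mc}. Hence $\{h\le1\}$ is strictly convex, and its intersection with any $\{x\le R\}$ is compact.

\item The $f_\alpha$ are first return maps of a single flow \cite{Fr1}. For a boundary torus $T$, let $d_T\in H_1(T;\Z)$ be the sum of the closed orbits on $T$ traced out by the unstable prongs. Then $\alpha(d_T)$ is the total number of prongs of $f_\alpha$ at the punctures on $T$. So $\alpha(d_T)>0$ on $C$, and the Euler--Poincar\'e formula gives $x(\alpha)=\frac12\sum_T\alpha(d_T)$.
\end{enumerate}

A \emph{slope} on $T$ is a primitive class $s\in H_1(T;\Z)$, up to sign. Put $p(s)=|s\cdot d_T|$. For an integral class $\alpha$, let $n_T(\alpha)$ be the divisibility of $\alpha|_T$ in $H^1(T;\Z)$. If $\alpha\in C$ is primitive and $s$ is the slope with $\alpha(s)=0$, then the fiber has $n_T(\alpha)$ punctures on $T$, each with $p(s)$ prongs. Thus, with $g(\alpha)$ the genus of the fiber,
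\begin{equation}\label{E:genus}
n_T(\alpha)=\frac{\alpha(d_T)}{p(s)}
\qquad\text{and}\qquad
2g(\alpha)-2=x(\alpha)-\sum_T n_T(\alpha).
\end{equation}
Filling in an invariant set of punctures, each with at least two prongs, gives a pseudo-Anosov homeomorphism with the same dilatation when $g(\alpha)\ge2$.

For $\alpha\in C$ let
\[
K(\alpha)=\{\beta\in H^1(M;\R)\mid \det(\alpha|_T,\beta|_T)=0\text{ for all }T\}.
\]
If $\alpha$ is primitive, $K(\alpha)$ is the first cohomology of the closed mapping torus obtained by filling in all punctures. Therefore
\begin{equation}\label{E:kappa}
\dim K(\alpha)=\kappa(f_\alpha)+1.
\end{equation}

\begin{lemma}\label{L:slopes}
Suppose $\alpha_k\in C$ converge projectively to $\alpha\in C$, and $s_k$ are distinct slopes on $T$ with $\alpha_k(s_k)=0$. Then $p(s_k)\to\infty$.
\end{lemma}

\begin{proof}
The lengths of the $s_k$ tend to infinity. Their directions converge to the line $\ker(\alpha|_T)$, which does not contain $d_T$.
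\end{proof}

The next theorem is from \cite{FLM}; Agol \cite{Ag} gave a second proof.

\begin{theorem}[Farb--Leininger--Margalit]\label{T:FLM}
Fix $P>1$. Consider all pseudo-Anosov homeomorphisms $f$, of all surfaces $S$, with $\lambda(f)^{|\chi(S)|}\le P$. After the singularities are removed, their mapping tori fall into finitely many homeomorphism types.
\end{theorem}

Let $N$ be the mapping torus of the pseudo-Anosov $3$--braid $\sigma_1^2\sigma_2^{-1}$, with its fibered cone $C_N$. This is the magic manifold. It is the exterior of the closed braid together with its axis, a link of three components. Each component has nonzero linking number with another one. So $H^1(N;\R)$ has dimension $3$ and surjects onto $H^1(T;\R)$ for each boundary torus $T$.

Let $E_0$ be the minimum of $hx$ on $C_N$. For the rest of the paper we fix a finite list of cones, consisting of $(N,C_N)$ and the cones that arise in Theorem~\ref{T:FLM} for $P=\exp(E_0+1)$.

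\section{Families}\label{S:families}

\subsection{Definitions}

Choose a cone $(M,C)$ from the list, a set $J$ of boundary tori, and a slope $s_T$ with $p(s_T)\ge3$ on each $T\in J$. Put
\[
L=\{\alpha\in H^1(M;\R)\mid \alpha(s_T)=0\text{ for all }T\in J\},
\qquad \Lambda=L\cap H^1(M;\Z).
\]
These data form a \emph{family} $\F$ if $L$ meets $C$ and the restriction $L\to H^1(T;\R)$ is onto for every $T\notin J$. We call the tori in $J$ \emph{filled} and the others \emph{free}. The \emph{dimension} of $\F$ is $\dim L$.

Define a linear function on $L$ by
\[
e(\alpha)=x(\alpha)-\sum_{T\in J}\frac{\alpha(d_T)}{p(s_T)}.
\]
It is integral on $\Lambda$. Since $p(s_T)\ge3$, we have $e\ge x/3$ on $L\cap C$. For a primitive $\alpha\in\Lambda\cap C$, equation \eqref{E:genus} becomes
\begin{equation}\label{E:genus2}
2g(\alpha)-2=e(\alpha)-\sum_{T\text{ free}}n_T(\alpha).
\end{equation}
Let $\Omega=\{\alpha\in L\cap C\mid h(\alpha)\le1\}$. The \emph{least normalized entropy} of $\F$ is
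\[
E(\F)=\min_{L\cap C}he=\min_\Omega e.
\]
A point of $\Omega$ at which $e$ takes this value is a \emph{minimum point} of $\F$.

\begin{lemma}\label{L:duality}
Let $V\subset L$ consist of the classes that vanish on every free torus. The number of free tori is $\dim L-\dim V$, and for all $\alpha,\beta\in L$ we have
\[
\sum_{T\text{ free}}\det(\alpha|_T,\beta|_T)=0.
\]
In particular, a family with a free torus has at least two.
\end{lemma}

\begin{proof}
The space $L$ is the first cohomology of the manifold obtained from $M$ by Dehn filling along the $s_T$. By Poincar\'e duality, its image in the cohomology of the boundary is Lagrangian. If there is a free torus, this image has dimension at least $2$.
\end{proof}

We need three more terms.
\begin{itemize}
\item A family is \emph{large} if it has a free torus and has dimension at least $3$.
\item A family is \emph{admissible} if $\dim K(\alpha)\le2$ for some $\alpha\in L\cap C$.
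\item For $n\ge1$, a family \emph{carries $n$} if there are a primitive $\alpha\in\Lambda$ and a set $I$ of free tori with $\sum_{T\in I}n_T(\alpha)=n$.
\end{itemize}
For $\alpha\in L\cap C$ we have $K(\alpha)\subset L$, and the inclusion is proper if there is a free torus. So in a family of dimension at most $3$ with a free torus, \emph{every} $\alpha\in L\cap C$ has $\dim K(\alpha)\le2$. For example, $(N,C_N)$ with $J=\emptyset$ is a large admissible family with $E=E_0$.

\subsection{Limits of families}

Given a sequence of families $\F_k$, we can pass to a subsequence in which the cone and the set of filled tori are constant, and in which the slopes on each filled torus are either constant or pairwise distinct. Keeping only the constant slopes defines data $\F_\infty$, which we call a \emph{limit} of the sequence.

\begin{lemma}\label{L:limit}
Suppose that the numbers $E(\F_k)$ are bounded, and let $\F_\infty$ be a limit. Then the following hold along the chosen subsequence.
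\begin{enumerate}
\item $\F_\infty$ is a family, and $E(\F_\infty)\le\liminf E(\F_k)$.
\item Either $\F_\infty=\F_k$ for all $k$, or $\dim\F_\infty>\dim\F_k$ for all $k$.
\item If the $\F_k$ are large, or admissible, then so is $\F_\infty$.
\item If $\F_k$ carries $n_k$ and $n_k\to\infty$, then $\F_\infty$ is large.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $L_\infty$ contains every $L_k$. If the slopes on $T$ are distinct, the $L_k$ restrict to distinct lines in $H^1(T;\R)$, so $L_\infty$ restricts onto $H^1(T;\R)$. This shows that $\F_\infty$ is a family, and it proves parts 2 and 3.

The minimum points $\alpha_k$ of the $\F_k$ satisfy $h\le1$ and $x\le3E(\F_k)$, so they lie in a compact subset of $C$. By Lemma~\ref{L:slopes}, the terms of $e_k(\alpha_k)$ that come from nonconstant slopes tend to $0$. Hence $E(\F_\infty)\le e_\infty(\alpha_k)=E(\F_k)+o(1)$.

For part 4, note that $\F_\infty$ has a free torus. If it is not large, then it has dimension $2$ and equals every $\F_k$. In that case $\Lambda$ embeds with finite index in $H^1(T;\Z)$ for each free $T$, and $n_T(\alpha)$ divides this index when $\alpha$ is primitive. This contradicts $n_k\to\infty$.
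\end{proof}

\subsection{From homeomorphisms to families and back}

\begin{lemma}\label{L:to families}
Fix $n\ge1$. Let $f_k$ be pseudo-Anosov homeomorphisms of $S_{g_k,n}$ with $g_k\to\infty$ and $2g_k\log\lambda(f_k)\to c\le E_0$. After passing to a subsequence, there are a family $\F$, a set $I$ of free tori, and primitive classes $\alpha_k\in\Lambda\cap C$, such that $f_k$ is obtained from $f_{\alpha_k}$ by filling in the punctures on the tori outside $I$. Moreover, $E(\F)\le c$. If $\kappa(f_k)\le1$, then $\F$ is admissible.
\end{lemma}

\begin{proof}
Remove the singularities of $f_k$. By Theorem~\ref{T:FLM}, we may assume that the result is $f_{\alpha_k}$ for classes $\alpha_k$ in one cone of the list, and that the original punctures lie on a fixed set $I$ of tori. On the other tori the slopes have $p\ge3$, so $x(\alpha_k)\le3|\chi(S_{g_k,n})|$. Thus $h(\alpha_k)x(\alpha_k)$ is bounded, and we may assume that the $\alpha_k$ converge projectively in $C$. We may also assume that on each torus their slopes are constant or pairwise distinct.

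Let $J$ be the set of tori with constant slope. For $T\in J$ we have $n_T(\alpha_k)\to\infty$ by \eqref{E:genus}, so $J$ is disjoint from $I$. The constant slopes therefore have $p\ge3$, and they define a family $\F$ containing all the $\alpha_k$. On its free tori $n_T(\alpha_k)=o(x(\alpha_k))$, by Lemma~\ref{L:slopes}. So \eqref{E:genus2} gives $c=\lim h(\alpha_k)e(\alpha_k)\ge E(\F)$. The last statement follows from \eqref{E:kappa}.
\end{proof}

From now on we write
\[
c(n)=\liminf_{g\to\infty}2g\log\delta_{g,n},
\qquad
c'(n)=\liminf_{g\to\infty}2g\log\delta'_{g,n}.
\]

\begin{lemma}\label{L:from families}
Let $\F$ be a family of dimension at least $2$. Then $c(0)\le E(\F)$. Moreover, $c'(n)\le E(\F)$ in each of the following cases:
\begin{enumerate}
\item $\F$ has dimension $2$ and carries $n$;
\item $\F$ has dimension $3$, and $n_T(\alpha_0)=n\ge1$ for some free $T$ and some primitive $\alpha_0\in\Lambda$.
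\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be a set of primitive classes in $\Lambda$ whose directions are dense in $L$. Prescribing the slope on a free torus confines a class to a hyperplane. So we can choose distinct $\alpha_k\in A\cap C$ that converge projectively to a minimum point and have pairwise distinct slopes on each free torus. By Lemma~\ref{L:slopes} and \eqref{E:genus2}, all punctures of $f_{\alpha_k}$ eventually have at least three prongs, $g(\alpha_k)\to\infty$, and $2g(\alpha_k)h(\alpha_k)\to E(\F)$. Filling in all punctures gives $c(0)\le E(\F)$.

In the two listed cases $\kappa(f_{\alpha_k})\le1$ automatically. It remains to choose $A$ so that the relevant numbers $n_T$ are constant on it. Recall that the primitive vectors of $\Z^2$ congruent, up to sign, to a given primitive vector modulo a given integer have dense directions. Indeed, a finite index subgroup of $\mathrm{SL}_2(\Z)$ acts minimally on the projective line.

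In case 1, the number $n_T(\alpha)$, for primitive $\alpha$ and free $T$, depends only on $\alpha$ modulo the index of $\Lambda$ in $H^1(T;\Z)$. So we take $A$ to be the primitive classes congruent, up to sign, to a class that realizes $n$, modulo the product of these indices.

In case 2, write $\Lambda=\Lambda'\oplus\Z\beta$ with $\beta|_T=0$, and write $\alpha_0=q\eta_0+u_0\beta$ with $\eta_0\in\Lambda'$ primitive. Take $A$ to consist of the classes $q\eta+u\beta$, where $u\equiv u_0\pmod q$ and $\eta$ is primitive and congruent to $\pm\eta_0$ modulo the index of $\Lambda'$ in $H^1(T;\Z)$. These classes are primitive and have $n_T=n$.
\end{proof}

\section{Filling a free torus}\label{S:filling}

Let $T$ be a free torus of $\F$. For a slope $s$ on $T$, put $L_s=\{\alpha\in L\mid\alpha(s)=0\}$. Distinct slopes give distinct hyperplanes. Suppose that $L_s$ meets $C$. We fill $T$ along $s$, and we also fill any other free torus on which $L_s$ restricts to a line, along the slope that this line annihilates. If all the new slopes have $p\ge3$, the result is a family $\F_s$ whose space is $L_s$.

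\begin{proposition}\label{P:filling}
There are infinitely many slopes $s$ on $T$ for which $\F_s$ is a family and $E(\F_s)<E(\F)$. For all but finitely many of these slopes, the following also hold.
\begin{enumerate}
\item If $\F$ is admissible, then $\F_s$ is admissible.
\item If $\F$ has at least three free tori, then $\F_s$ has a free torus.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\alpha_*$ be a minimum point of $\F$. Choose distinct slopes $s_k$ with $\alpha_*(s_k)$ bounded. If $\ker(\alpha_*|_T)$ is irrational, continued fractions provide these. If it is spanned by a slope $s_0$, complete $s_0$ to a basis $s_0,w$ and take $s_k=ks_0+w$.

Since $T$ is free, there are points $\alpha_k\in L_{s_k}$ at distance $O(|s_k|^{-1})$ from $\alpha_*$. Any two of the hyperplanes $L_{s_k}$ span $L$, so a given slope on a free torus is annihilated by at most one of them. Lemma~\ref{L:slopes} now shows that $\F_{s_k}$ is a family for large $k$.

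The function $he$ has a critical point at $\alpha_*$, and $p(s_k)=O(|s_k|)$. Hence, for some $a>0$,
\[
E(\F_{s_k})\ \le\ h(\alpha_k)\Bigl(e(\alpha_k)-\frac{\alpha_k(d_T)}{p(s_k)}\Bigr)
\ \le\ E(\F)+O(|s_k|^{-2})-a|s_k|^{-1}.
\]
This is less than $E(\F)$ for large $k$.

The space $K(\alpha)\subset L$ is cut out by equations that depend linearly on $\alpha$. If $\F$ is admissible, the set where $\dim K(\alpha)\ge3$ therefore lies in the zero set of a nonzero polynomial on $L$. This polynomial vanishes on the relatively open set $L_s\cap C\ne\emptyset$ for only finitely many $s$. This proves part 1.

Suppose there are at least three free tori. By Lemma~\ref{L:duality}, there are a class $\beta\in L$ and a free torus $T'$ with $\beta|_T=0$ and $\beta|_{T'}\ne0$. Every $L_s$ contains $\beta$. So $T'$ stays free unless $L_s$ is the hyperplane $\{\alpha\mid\det(\alpha|_{T'},\beta|_{T'})=0\}$. This proves part 2.
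\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:gap}]
Let $E_1\le E_0$ be the infimum of $E$ over all large families. By Lemma~\ref{L:limit}, it is attained by some $\F$. Proposition~\ref{P:filling} gives a family $\F_s$ of dimension at least $2$ with $E(\F_s)<E_1$. So $c(0)<E_1$ by Lemma~\ref{L:from families}.

It suffices to show that $\liminf_n c(n)\ge E_1$. If not, there are $c<E_1$ and $n_k\to\infty$ with $c(n_k)\le c$. Lemma~\ref{L:to families} gives families $\F_k$ that carry $n_k$ and have $E(\F_k)\le c$. By Lemma~\ref{L:limit}, a limit of these is a large family with $E\le c$. This is a contradiction.
\end{proof}

\section{Minimal families}\label{S:minimal}

Let $E_*\le E_0$ be the infimum of $E$ over all large admissible families. Call such a family \emph{minimal} if $E(\F)=E_*$.

\begin{proposition}\label{P:minimal}
The set of minimal families is finite and nonempty. Each has dimension $3$, and has two or three free tori.
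\end{proposition}

\begin{proof}
Minimal families exist by Lemma~\ref{L:limit}. Let $\F$ be one, and let $\alpha\in L\cap C$ have $\dim K(\alpha)\le2$. The space $K(\alpha)$ contains $V$ and $\alpha$, and $\alpha\notin V$. So $\dim V\le1$.

If $\dim\F\ge4$, then $\F$ has at least three free tori by Lemma~\ref{L:duality}. Proposition~\ref{P:filling} then gives a large admissible family with smaller $E$, which is impossible. So $\dim\F=3$, and there are two or three free tori.

Finally, a limit of distinct minimal families would be a minimal family of dimension at least $4$, by Lemma~\ref{L:limit}. Hence there are only finitely many.
\end{proof}

\begin{corollary}\label{C:parents}
The following holds for all sufficiently large $n$. If a $2$--dimensional family carries $n$ and has $E\le E_*$, then it has the form $\F_s$, where $\F$ is a minimal family with three free tori.
\end{corollary}

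\begin{proof}
Take a sequence of counterexamples with $n\to\infty$. They are admissible, and each has two free tori. By Lemma~\ref{L:limit}, a limit $\F$ is minimal, and so it has dimension $3$. Hence the slopes vary on some torus. That torus is free in $\F$, as are the two that were free already. Since $\F$ has no further free tori, each term of the subsequence has the form $\F_s$.
\end{proof}

\section{Minimal families with three free tori}\label{S:three}

In this section $\F$ is a minimal family with free tori $T_1,T_2,T_3$, listed in any order. We study its fillings along $T_3$. We write $n_i$ for $n_{T_i}$. Constants may depend on $\F$.

\subsection{The number of punctures}

By Lemma~\ref{L:duality}, we have $V=0$. For $i=1,2$, let $\beta_i$ generate the kernel of $\Lambda\to H^1(T_i;\Z)$. The class $\beta_i$ cannot vanish on a second free torus. If it did, then by Lemma~\ref{L:duality} its restriction to the third would pair trivially with everything, and so $\beta_i$ would lie in $V$.

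Applying Lemma~\ref{L:duality} to the pair $\beta_1,\beta_2$ shows that their restrictions to $T_3$ are proportional. Let $v\in H_1(T_3;\Z)$ be a primitive class that both annihilate. For a slope $s$ on $T_3$, put
\[
j(s)=|s\cdot v|.
\]
Then $|\beta_i(s)|=b_i\,j(s)$ for fixed positive integers $b_i$. The tori $T_1$ and $T_2$ stay free on $L_s$ exactly when $j(s)\ne0$.

\begin{lemma}\label{L:divisibility}
There is an integer $D\ge1$ with the following property. If $j(s)\ne0$ and $\alpha\in\Lambda\cap L_s$ is primitive, then $n_1(\alpha)$ and $n_2(\alpha)$ divide $Dj(s)$, and
\[
n_1(\alpha)\,n_2(\alpha)\le D^2j(s).
\]
\end{lemma}

\begin{proof}
Let $D_1$ be the index of the image of $\Lambda$ in $H^1(T_1;\Z)$. Then
\[
D_1\alpha=n_1(\alpha)\,\xi+u\beta_1
\]
for some $\xi\in\Lambda$ and $u\in\Z$. Since $\alpha$ is primitive, $\gcd(n_1(\alpha),u)$ divides $D_1$. Evaluating on $s$ shows that $n_1(\alpha)$ divides $ub_1j(s)$, and hence divides $D_1b_1j(s)$. The same argument applies to $T_2$.

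The map $\Lambda\to H^1(T_1;\Z)\oplus H^1(T_2;\Z)$ is injective. So $\gcd(n_1(\alpha),n_2(\alpha))$ divides the index of its image in the smallest direct summand that contains the image. We have now bounded both the greatest common divisor and the least common multiple, and the lemma follows.
\end{proof}

\subsection{The gain in entropy}

Let $j=j(s)\ne0$. For $\alpha\in L_s\cap C$, the restriction $\alpha|_{T_3}$ is a multiple of intersection with $s$, and so
\begin{equation}\label{E:core}
\frac{\alpha(d_{T_3})}{p(s)}=\frac{|\alpha(v)|}{j}.
\end{equation}
We therefore define
\[
e_t(\alpha)=e(\alpha)-t|\alpha(v)|
\qquad\text{and}\qquad
\gamma(t)=E_*-\min_\Omega e_t .
\]
We only use values $t\ge0$ so small that $e_t\ge x/4$ on $L\cap C$. The minimum is then attained in a fixed compact subset of $C$, at a point where $h=1$, and it equals the minimum of $he_t$ on $L\cap C$. If $\F_s$ is a family and $j$ is large, then \eqref{E:core} gives
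\begin{equation}\label{E:lower}
E(\F_s)=\min_{\Omega\cap L_s}e_{1/j}\ \ge\ E_*-\gamma(1/j).
\end{equation}

\begin{lemma}\label{L:gamma}
We have $\gamma(0)=0$, and $\gamma$ is strictly increasing.
\end{lemma}

\begin{proof}
The function $\gamma$ is a maximum of affine functions of $t$, so it is convex. It vanishes at $0$, so it suffices to show that $\gamma(t)>0$ for $t>0$.

Let $\alpha_*$ be a minimum point of $\F$. If $\alpha_*(v)\ne0$, then $e_t(\alpha_*)<E_*$. Otherwise choose $\xi\in L$ with $\xi(v)=1$. The value of $he_t$ at $\alpha_*+r\xi$ is $E_*-tr+O(r^2)$, which is less than $E_*$ for small $r>0$.
\end{proof}

\begin{lemma}\label{L:four}
For given $j\ge1$ and $c>0$, there are at most four slopes $s$ such that $j(s)=j$ and $\F_s$ is a family with $E(\F_s)=c$.
\end{lemma}

\begin{proof}
For $\sigma=\pm1$, consider the convex set
\[
U_\sigma=\{\alpha\in\Omega\mid e(\alpha)-\sigma\alpha(v)/j\le c\}.
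\]
Let $s$ be as in the statement. By \eqref{E:core}, the minimum of $e-|\alpha(v)|/j$ on $\Omega\cap L_s$ is $c$. So $L_s$ meets one of the sets $U_\sigma$, and meets the interior of neither.

Suppose that $U_\sigma$ has more than one point. The midpoint of two of its points is interior to $\Omega$, by strict convexity. Scaling this midpoint down slightly gives an interior point of $U_\sigma$.

Choose $w\in H_1(T_3;\R)$ independent of $d_{T_3}$. The sets $L_s\cap C$ are distinct level sets of the continuous function $\alpha(w)/\alpha(d_{T_3})$. This function maps the interior of $U_\sigma$ onto an interval whose closure contains the image of $U_\sigma$. So at most two level sets meet $U_\sigma$ and miss its interior. The same is clear when $U_\sigma$ has at most one point.
\end{proof}

We next show that \eqref{E:lower} is nearly attained by a filling that carries $n$.

\begin{proposition}\label{P:competitor}
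There is an integer $D\ge1$ such that, for all large $n$ divisible by $D$,
\[
c'(n)\le E_*-\gamma\Bigl(\frac1{2Dn}\Bigr).
\]
\end{proposition}

\begin{proof}
Complete $v$ to a basis $v,w$ of $H_1(T_3;\Z)$, and complete $\beta_1$ to a basis of $\Lambda$. Some basis element $\xi\ne\beta_1$ has $\xi(v)\ne0$. Put
\[
a=\xi(v),\qquad b=\beta_1(w),\qquad q=n_1(\xi),\qquad D=|a|b^2q.
\]
These integers are nonzero. For $n$ divisible by $D$, let $j=n|a|/(|b|q)$. Then $j$ is a multiple of $a^2b$, and $j\le Dn$.

Let $i$ be prime to $j$, and let $s=jw+iv$. The class
\[
\alpha_0=\frac{jb}{a}\,\xi-\Bigl(i+\frac ja\,\xi(w)\Bigr)\beta_1
\]
vanishes on $s$. Every prime that divides $jb/a$ also divides $j/a$, and so does not divide the second coefficient. Hence $\alpha_0$ is primitive. Also $n_1(\alpha_0)=j|b|q/|a|=n$. By Lemmas~\ref{L:from families} and~\ref{L:gamma}, it is enough to choose $i$ so that $\F_s$ is a family with
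\begin{equation}\label{E:goal}
E(\F_s)\le E_*-\gamma(t),\qquad\text{where } t=\frac1{2j}.
\end{equation}

Let $\alpha^\circ$ minimize $e_t$ on $\Omega$. Since $\gamma(t)>0$, the number $\rho=|\alpha^\circ(v)|$ is positive. It is also bounded independently of $j$. Let $\sigma$ be the sign of $\alpha^\circ(v)$. The smooth function
\[
G(\alpha)=h(\alpha)\bigl(e(\alpha)-t\sigma\alpha(v)\bigr)
\]
is at least $he_t$, with equality at $\alpha^\circ$. So $G$ takes its minimum on $L\cap C$ at $\alpha^\circ$, and this minimum is $E_*-\gamma(t)$. Its second derivatives near $\alpha^\circ$ are bounded independently of $j$.

By inclusion--exclusion, any $X$ consecutive integers include at least $X\varphi(j)/j-2^{\omega(j)}$ that are prime to $j$. Here $\varphi$ is Euler's function and $\omega(j)$ is the number of primes dividing $j$. For large $j$ we can therefore choose $i$ prime to $j$ with
\[
\bigl|\,i+j\,\alpha^\circ(w)/\alpha^\circ(v)\bigr|\le j^{1/4}.
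\]
Then $|\alpha^\circ(s)|\le j^{1/4}\rho$. Since $T_3$ is free, the norm of $s$ as a linear function on $L$ is at least a constant times $j$. So there is a point $\alpha\in L_s$ at distance $O(j^{-3/4}\rho)$ from $\alpha^\circ$.

For large $j$, the point $\alpha$ lies in a fixed compact subset of $C$, and it has $h(\alpha)\ge1/2$ and $|\alpha(v)|\ge\rho/2$. By \eqref{E:core} we have $p(s)\ge3$, so $\F_s$ is a family. Finally,
\[
E(\F_s)\ \le\ h(\alpha)e_{2t}(\alpha)\ \le\ G(\alpha)-t\,h(\alpha)|\alpha(v)|
\ \le\ E_*-\gamma(t)+O(j^{-3/2}\rho^2)-\frac{\rho}{8j}.
\]
Since $\rho$ is bounded, this gives \eqref{E:goal} for large $j$.
\end{proof}

\section{The congruence obstruction}\label{S:congruence}

A \emph{type} consists of a family with exactly two free tori $T_1,T_2$, together with positive integers $m_1,m_2$. A class \emph{has} this type if it is a primitive element of $\Lambda\cap C$ with $n_{T_i}=m_i$ for $i=1,2$. We call a prime $\ell$ \emph{good} for the type if $\ell$ is odd, $\ell$ divides $m_1$, and the kernel of
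\[
\Lambda/\ell\Lambda\longrightarrow H^1(T_1;\Z/\ell\Z)
\]
has dimension at most $1$.

\begin{lemma}\label{L:congruence}
If $\ell$ is good for a type, then there is a residue class modulo $\ell$ that contains the genus of no class of that type.
\end{lemma}

\begin{proof}
Modulo $\ell$, the classes of the given type are nonzero elements of the kernel above. So they are nonzero multiples of one another. Since $e$ is linear and integral on $\Lambda$, either $\ell$ divides $e(\alpha)$ for all of them, or it does so for none. In both cases $e(\alpha)$ omits a residue. By \eqref{E:genus2}, we have $2g(\alpha)=e(\alpha)+2-m_1-m_2$, and so $g(\alpha)$ omits a residue as well.
\end{proof}

Call a sequence of pseudo-Anosov homeomorphisms $f_k$ of $S_{g_k,n}$ \emph{optimal} if $\kappa(f_k)\le1$, $g_k\to\infty$, and $2g_k\log\lambda(f_k)\to c'(n)$.

\begin{proposition}\label{P:types}
There are positive integers $B$ and $D$ with the following property. For every large $n$ divisible by $D$, we have $c'(n)\le E_*$, and there is a set of at most $B$ types such that:
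\begin{enumerate}
\item every optimal sequence has a subsequence that comes from classes of one of these types;
\item for each of these types there is an integer $n'\in[n-B,n]$ such that every prime $\ell>B$ dividing $n'$ is good.
\end{enumerate}
\end{proposition}

\begin{proof}
There are two cases.

\smallskip
\emph{Case 1: some minimal family has three free tori.} There are finitely many such families, by Proposition~\ref{P:minimal}. Lemma~\ref{L:divisibility} and Proposition~\ref{P:competitor} remain true when $D$ is replaced by a multiple. So we can choose one $D$ that serves in both, for all of these families and all orderings of their tori. In particular, $c'(n)<E_*$.

Apply Lemma~\ref{L:to families} to an optimal sequence. We obtain an admissible family that carries $n$ and has $E\le c'(n)<E_*$. This family cannot be large, so it has dimension $2$. By Lemma~\ref{L:from families}, it has $E=c'(n)$. By Corollary~\ref{C:parents}, it has the form $\F_s$ with $\F$ minimal.

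Label the free tori of $\F$ so that $s$ lies on $T_3$, and put $j=j(s)$. By Lemma~\ref{L:divisibility}, we may pass to a subsequence on which $n_1$ and $n_2$ take constant values $m_1$ and $m_2$. After possibly exchanging $T_1$ and $T_2$, we have $m_1\ge n/2$, and $n$ is either $m_1$ or $m_1+m_2$.

Since $m_1$ divides $Dj$, the integer $j$ is large. So \eqref{E:lower} and Proposition~\ref{P:competitor}, both applied to $\F$, give
\[
E_*-\gamma(1/j)\ \le\ E(\F_s)\ =\ c'(n)\ \le\ E_*-\gamma\Bigl(\frac1{2Dn}\Bigr).
\]
Hence $j\le2Dn$, by Lemma~\ref{L:gamma}. Lemma~\ref{L:divisibility} now shows that
\[
m_2\le\frac{D^2j}{m_1}\le4D^3
\qquad\text{and}\qquad
\frac{Dj}{m_1}\in\{1,2,\dots,4D^2\}.
\]
Thus the number of possibilities for $(m_1,m_2,j)$ is bounded independently of $n$. For each of them, and for each labelled $\F$, Lemma~\ref{L:four} with $c=c'(n)$ leaves at most four possibilities for $s$. This proves part 1.

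For part 2, take $n'=m_1\ge n-4D^3$. Suppose that $\ell$ does not divide the index of the image of the lattice of $\F$ in $H^1(T_1;\Z)$. Then restriction to $T_1$ has a $1$--dimensional kernel on this lattice modulo $\ell$. The lattice of $\F_s$ is a direct summand of it, so there the kernel has dimension at most $1$.

\smallskip
\emph{Case 2: every minimal family has two free tori.} Let $\F$ be minimal. By Lemma~\ref{L:duality}, the restrictions of $\Lambda$ to the two free tori have the same kernel $\Z\beta$. Write $\Lambda=\Lambda'\oplus\Z\beta$. Then $\Lambda'$ embeds with finite index in each $H^1(T_i;\Z)$. Let $D$ be a common multiple of these indices, over all minimal families. For primitive $\eta\in\Lambda'$, the numbers $n_{T_i}(\eta)$ divide $D$.

If $D$ divides $n$, then $(n/n_{T_1}(\eta))\,\eta+\beta$ is a primitive class with $n_{T_1}=n$. So $c'(n)\le E_*$ by Lemma~\ref{L:from families}.

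Apply Lemma~\ref{L:to families} to an optimal sequence. We obtain an admissible family that carries $n$ and has $E\le E_*$. By Corollary~\ref{C:parents}, it does not have dimension $2$. So it is minimal. Label its tori so that $T_1\in I$. A class in the sequence has the form $q\eta+u\beta$, with $q\ge1$ and $\eta\in\Lambda'$ primitive. Its puncture numbers are $m_i=q\,r_i$, where $r_i=n_{T_i}(\eta)$ divides $D$. Moreover, $n$ is either $qr_1$ or $q(r_1+r_2)$.

So the number of possibilities for $(m_1,m_2)$ is bounded independently of $n$, which proves part 1. A prime $\ell>2D$ that divides $n$ divides $q$, and hence $m_1$. The kernel modulo $\ell$ is spanned by $\beta$. So part 2 holds with $n'=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $B$ and $D$ be as in Proposition~\ref{P:types}. Choose pairwise disjoint sets $Q_0,\dots,Q_B$, each consisting of $B$ primes greater than $\max(B,D)$. By the Chinese Remainder Theorem, the conditions
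\[
n\equiv0\pmod D,
\qquad
n\equiv r\pmod\ell\quad\text{for all }\ell\in Q_r\text{ and }0\le r\le B
\]
define an arithmetic progression. Let $\mathcal N$ consist of its sufficiently large elements.

Fix $n\in\mathcal N$. Every integer in $[n-B,n]$ has at least $B$ distinct prime factors greater than $B$. So each of the at most $B$ types in Proposition~\ref{P:types} has at least $B$ good primes, and we can assign distinct good primes to the types. For each type, Lemma~\ref{L:congruence} gives an omitted residue class modulo its prime. Let $\mathcal G_n$ be the set of positive integers that lie in all of these residue classes. It is an arithmetic progression.

No class of any of the types has its genus in $\mathcal G_n$. By Proposition~\ref{P:types}, there is therefore no optimal sequence with all of its genera in $\mathcal G_n$. Since $c'(n)$ is finite, this means that
\[
\liminf_{g\to\infty,\ g\in\mathcal G_n}2g\log\delta'_{g,n}\ >\ c'(n).\qedhere
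\]
\end{proof}

\end{document}
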